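\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{{\mathbb Z}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\pL}{p_{\mathrm L}}
\newcommand{\pM}{p_{\mathrm M}}
\newcommand{\Ga}{\Gamma}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}
\title{Lipschitz percolation without dual paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the main results of Grimmett and Holroyd on the
lowest open Lipschitz surface in site percolation on $\Z^d$. Opening the site
beneath a local maximum of the surface shows that the critical probability is
at most $1-1/[7(d-1)]$. An induction on the number of sites shows that the
height of the surface has an exponential tail throughout the supercritical
phase. A similar induction gives domination by independent local covers, and
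hence stretched-exponential bounds, with matching exponents for every
$d\ge2$, for the regions where the height exceeds $1$. No dual paths are
used, and the only percolation inequality quoted is that of Harris.
\end{abstract}

\maketitle

\section{Lipschitz percolation}\label{sec:intro}

Let $d\ge2$ and $p=1-q\in[0,1]$. Under the measure $\P_p$, with expectation
$\E_p$, the sites of $\Z^d$ are independently \emph{open} with probability
$p$ and \emph{closed} with probability $q$. We write a site as $(x,h)$, with
$x\in\Z^{d-1}$ and \emph{height} $h\in\Z$. Call $f:\Z^{d-1}\to\Z$
\emph{Lipschitz} if
$$
|f(x)-f(y)|\le\|x-y\|,\qquad x,y\in\Z^{d-1},
$$
where $\|\cdot\|$ is the $\ell^1$-norm. Call $f$ \emph{open} if every site of
its graph $\{(x,f(x)):x\in\Z^{d-1}\}$ is open.

The \emph{lowest open Lipschitz function} $F$ is the pointwise infimum of the
open Lipschitz functions $f\ge1$, with $F\equiv\infty$ if there are none. The
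event that $F$ is finite is increasing and is unchanged by horizontal shifts.
It therefore has probability $0$ for $p$ below some critical value $\pL$, and
probability $1$ above it. The model is due to Dirr, Dondl, Grimmett, Holroyd
and Scheutzow \cite{DDGHS}, who showed that $0<\pL\le1-(2d)^{-2}$.

\section{Main results}\label{sec:main}

Each of the four theorems below contains the theorem of the same number in
Grimmett and Holroyd \cite{GH} (we refer to the arXiv version). Our principal
concern is with the first two, whose proofs are independent of one another.
Let
$$
A_d:=(2d-1)\Bigl(\frac d{d-1}\Bigr)^{d-1}.
$$

\begin{thm}\label{thm:bound}
In every dimension $d\ge2$,
$$
\pL\le1-\frac1{A_d+1}\le1-\frac1{7(d-1)}.
$$
\end{thm}

The bound of \cite{GH} has $8$ in place of $7$, and for large $d$ we gain a
little more, since $A_d\sim2ed$. The proofs in \cite{DDGHS,GH} construct the
surface as a barrier to certain dual paths, and then count those paths. The
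most direct version of that argument known to us is by Drewitz, Scheutzow and
Wilke-Berenguer \cite{DSW}. It avoids the `hills' and `mountains' of
\cite{GH}, and again gives the constant $8$; see also \cite{DST}. We need
neither the duality nor the count. Changing the state of a single site yields
a linear inequality for an exponential moment of the height, and the theorem
follows on solving it. Cones and exponential weights like ours occur already
in the branching random walk sketched in \cite[Sect.\ 6]{DDGHS}.

\begin{thm}\label{thm:decay}
Let $d\ge2$ and $p>\pL$. For some $\alpha=\alpha(d,p)>0$,
$$
\P_p(F(0)>n)\le e^{-\alpha n},\qquad n\ge0.
$$
\end{thm}

The only earlier proof that we know is that of \cite{GH}, which applies the
method of Menshikov \cite{Men} to dual paths. It uses Russo's formula, the BK
inequality, a renewal comparison for pivotal sites, and the iteration of the
resulting inequality as in \cite[Sect.\ 5.2]{G99}. We replace all of these by
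one induction, Proposition~\ref{prop:product}.

For ordinary percolation, short proofs of exponential decay were found by
Duminil-Copin and Tassion \cite{DT} and by Vanneuville \cite{Van}. Their
theorems do not cover the present model, whose dual clusters are directed and
always infinite, but our argument owes its central idea to \cite{Van}. That
idea is to multiply the density by a Laplace transform close to $1$, and to
control the effect of one further site by the Harris inequality. In
\cite{Van} it is carried out by means of a ghost field, an exploration, and a
stochastic comparison with a conditioned measure. None of these is needed
here, because the required moment inequality serves as its own induction
hypothesis.

For $y\in\Z^{d-1}$, the \emph{local cover} $\ell_y$ is the pointwise infimum
of the Lipschitz functions $f\ge0$ such that $f(y)\ge1$ and the graph of $f$
has no closed site of positive height. Take independent random functions
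$g_y$, $y\in\Z^{d-1}$, with $g_y$ distributed as $\ell_y$, and set
$G:=\sup_yg_y$.

\begin{thm}\label{thm:dom}
For all $d\ge2$ and $p\in[0,1]$, there is a coupling of $F$ and $G$ under
which $F\le G$ almost surely. In particular,
$\P_p(F\in\mathcal A)\le\P(G\in\mathcal A)$ for every increasing Borel set
$\mathcal A\subseteq[0,\infty]^{\Z^{d-1}}$.
\end{thm}

Holroyd and Martin \cite{HM} extended this result of \cite{GH} to
first-passage percolation by a dynamic coupling. Our proof is a site-by-site
coupling in the same spirit.

Finally, let $S_0$ be the nearest-neighbour component of $0$ in the set
$S:=\{x:F(x)\ge2\}$. It is empty when $F(0)=1$.

\begin{thm}\label{thm:regions}
For $d\ge2$, there is $\pM<1$ such that, whenever $\pM<p<1$,
$$
q^{\,d\,n^{1/(d-1)}}\le\P_p(|S_0|>n)\le2^{-\frac13n^{1/(d-1)}},
\qquad n\ge1.
$$
\end{thm}

The proof in \cite{GH} appeals to large deviations for heavy-tailed random
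walks, and loses an $\epsilon$ in the exponent when $d=3$. We bound the
radius of $S_0$ instead, and there is then no exceptional dimension.

Section~\ref{sec:covers} collects three deterministic identities. Theorems
\ref{thm:bound}--\ref{thm:regions} are then proved in turn in Sections
\ref{sec:peaks}--\ref{sec:regions}. We do not revisit the complementary
results of \cite{GH}, such as the lower bounds for $\pL$.

\section{A basic lemma}\label{sec:covers}

For $W\subseteq\Z^d$, call a function \emph{$W$-open} if its graph contains
no closed site of $W$. The \emph{cover} of a Lipschitz function $u$ is the
pointwise infimum
$$
\Ga_Wu:=\inf\{f:\text{$f$ is Lipschitz and $W$-open, and }f\ge u\},
$$
taken to be identically $\infty$ if there is no such $f$. Otherwise the
infimum is attained at each point, so that $\Ga_Wu$ is itself Lipschitz and
$W$-open. The cover depends only on the states of sites in $W$, and it is
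non-decreasing in $u$, in $W$, and in the set of closed sites. Writing
$U:=\Z^{d-1}\times\{1,2,\dots\}$, and $\one_y$ for the indicator function of
$\{y\}$, we have
$$
F=\Ga_U1,\qquad\ell_y=\Ga_U\one_y.
$$

The \emph{cone} above the site $z=(x,h)$ is the Lipschitz function
$$
c_z(y):=h+1-\|y-x\|.
$$
A Lipschitz function $f$ satisfies $f\ge c_z$ if and only if $f(x)>h$. We
write $\vee$ for the maximum.

\begin{lemma}\label{lem:basic}
Let $u$ and $v$ be Lipschitz.
\begin{itemize}
\item[(a)] $\Ga_W(u\vee v)=\Ga_Wu\vee\Ga_Wv$.
\item[(b)] If $W_n\uparrow W$, then $\Ga_{W_n}u\uparrow\Ga_Wu$.
\item[(c)] If the graph of $u$ misses $W$, then $\Ga_Wu=u$. If it contains a
site $z\in W$, and $W':=W\setminus\{z\}$, then
$$
\Ga_Wu=\begin{cases}\Ga_{W'}u&\text{if $z$ is open},\\
\Ga_{W'}(u\vee c_z)&\text{if $z$ is closed}.\end{cases}
$$
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows from monotonicity, since the maximum of two $W$-open
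Lipschitz functions is again such a function. In (b), the limit is at most
$\Ga_Wu$. If it is not identically $\infty$, then the sequence is eventually
constant at every point, so the limit is Lipschitz and $W$-open, and equals
$\Ga_Wu$. In (c), only the case of closed $z$ needs comment: the graph of a
Lipschitz function $f\ge u$ avoids $z$ if and only if $f\ge c_z$.
\end{proof}

\section{Peaks, and the proof of Theorem \ref{thm:bound}}\label{sec:peaks}

In this section, $u$ and the heights of the sites of $W$ are bounded above.
Any large constant function is then $W$-open, so $\Ga_Wu$ is bounded above by
a deterministic constant.

\begin{prop}\label{prop:peak}
Let $p>0$, $t>1$ and $f=\Ga_Wu$. For $y\in\Z^{d-1}$,
\begin{equation}\label{eq:peak}
\E_p\bigl(t^{f(y)};\,f(y)>u(y)\bigr)\le\frac qp\sum_{x\in\Z^{d-1}}
t^{1-\|x-y\|}\,\E_p\bigl(t^{f(x)};\,(x,f(x))\in W\bigr).
\end{equation}
\end{prop}

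\begin{proof}[Proof of Theorem \ref{thm:bound}]
Take $t=2d-1$, so that
$$
\sum_{x\in\Z^{d-1}}t^{1-\|x\|}=t\Bigl(\frac{t+1}{t-1}\Bigr)^{d-1}=A_d.
$$
Let $u\equiv1$ and $W=\Z^{d-1}\times\{1,\dots,N\}$. The number
$a_N:=\E_p(t^{f(x)})$ is finite and does not depend on $x$. By
\eqref{eq:peak},
$$
a_N\le t+\frac qpA_d\,a_N.
$$
If $qA_d<p$, then $a_N$ is bounded in $N$, and Lemma~\ref{lem:basic}(b) gives
$\E_p(t^{F(0)})<\infty$. This proves the first inequality. For the second,
$A_2=6$ and $A_3=45/4$, while $A_d+1<e(2d-1)+1<7(d-1)$ when $d\ge4$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:peak}]
Call $x$ a \emph{peak} if $f(x)>u(x)$ and $f$ is no larger at any neighbour
of $x$. Suppose that $x$ is a peak and $f(x)=h+1$. Reducing the value at $x$
to $h$ leaves a Lipschitz function that is at least $u$. By the minimality of
$f$, the site $z=(x,h)$ is closed and lies in $W$.

Now open $z$, and let $f'$ be the new cover. The reduced function shows that
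$f'(x)\le h$. If $f'(x)<h$, then $f'$ avoids $z$ and was $W$-open before the
change, contrary to the minimality of $f$. Hence $f'(x)=h$. Since $z$ is
closed with probability $q$ and open with probability $p$, independently of
the other sites,
\begin{equation}\label{eq:flip}
\P_p\bigl(x\text{ is a peak},\,f(x)=h+1\bigr)
\le\frac qp\,\P_p(f(x)=h)\,\one\{(x,h)\in W\}.
\end{equation}

Suppose next that $f(y)>u(y)$. Starting from $y$, move to a neighbour with a
larger value of $f$ for as long as there is one. Each step raises $f$ by $1$
and $u$ by at most $1$. As $f$ is bounded above, we stop at a peak $x$, and
$f(y)\le f(x)-\|x-y\|$. Therefore
$$
t^{f(y)}\one\{f(y)>u(y)\}\le\sum_{x,h}t^{h+1-\|x-y\|}\,
\one\{x\text{ is a peak},\,f(x)=h+1\}.
$$
Take expectations and apply \eqref{eq:flip}.
\end{proof}

\section{Exponential decay}\label{sec:decay}

We work with the greatest height of a cover,
$$
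H_W(u):=\sup_x\,(\Ga_Wu)(x),\qquad H(u):=H_{\Z^d}(u).
$$
The next lemma is a form of the reflection used in \cite[Sect.\ 6]{GH}.

\begin{lemma}\label{lem:reflect}
For each site $z=(x,h)$, the law of $H(c_z)-h$ is that of $F(0)$.
\end{lemma}

\begin{proof}
We have $H(c_z)\le h+n$ if and only if some open Lipschitz function satisfies
$f(x)\ge h+1$ and $f\le h+n$. The lattice symmetry
$(y,k)\mapsto(y-x,\,h+n+1-k)$ turns this into the event that some open
Lipschitz function satisfies $f(0)\le n$ and $f\ge1$. This is the event
$\{F(0)\le n\}$.
\end{proof}

We compare two parameters, $p=1-q$ and $p'=1-q'$.

\begin{prop}\label{prop:product}
Let $t>1$ and $m:=\E_{p'}(t^{-F(0)})$, and suppose that $q\le mq'$. For every
finite $W$ and every Lipschitz $u$ that is bounded above,
\begin{equation}\label{eq:product}
\E_p\bigl(t^{H_W(u)}\bigr)\,\E_{p'}\bigl(t^{-H_W(u)}\bigr)\le1.
\end{equation}
\end{prop}

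\begin{proof}[Proof of Theorem \ref{thm:decay}]
Fix $p'\in(\pL,p)$. Since $F(0)$ is $\P_{p'}$-a.s.\ finite, $m\to1$ as
$t\downarrow1$, and we may choose $t>1$ with $q\le mq'$. Let $u$ be the cone
above the origin. By Lemma~\ref{lem:reflect}, the second factor in
\eqref{eq:product} is at least $m$. On letting $W\uparrow\Z^d$, Lemmas
\ref{lem:basic}(b) and \ref{lem:reflect} give
$$
\E_p\bigl(t^{F(0)}\bigr)\le1/m.
$$
Hence there is $N\ge1$ such that $\P_p(F(0)>n)\le t^{-n/2}$ for $n\ge N$.

It remains to treat $1\le n<N$. Almost surely, $F$ is finite and attains its
minimum. Thus, for some fixed $(x,h)$, there is with positive probability an
open Lipschitz function $f\ge h$ with $f(x)=h$. By translation,
$\delta:=\P_p(F(0)=1)>0$. So $\P_p(F(0)>n)\le e^{-\delta}$ for $n\ge1$, and
we may take $\alpha=\min\{\delta/N,\frac12\log t\}$.
\end{proof}

The Harris inequality (\cite{Har}, \cite[Thm 2.4]{G99}) states that
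$\E_p(YZ)\ge\E_p(Y)\E_p(Z)$ for any $p$ and any bounded increasing functions
$Y,Z$ of the configuration. We use it once.

\begin{proof}[Proof of Proposition \ref{prop:product}]
We use induction on $|W|$, for all $u$ simultaneously. If the graph of $u$
misses $W$, as it does when $W$ is empty, then $H_W(u)=\sup u$ is
deterministic and the product equals $1$.

Otherwise, choose $z=(x,h)\in W$ with $h=u(x)$. Let $W':=W\setminus\{z\}$ and
$$
H_0:=H_{W'}(u),\qquad H_1:=H_{W'}(u\vee c_z),\qquad
b_i:=\E_{p'}\bigl(t^{-H_i}\bigr)>0.
$$
By Lemma~\ref{lem:basic}(c), $H_W(u)$ equals $H_0$ if $z$ is open and $H_1$
if $z$ is closed. Neither $H_0$ nor $H_1$ depends on the state of $z$.

Let $X:=H(c_z)-h\ge0$. Since $H_0\ge h$, Lemma~\ref{lem:basic}(a) gives
$$
H_0\le H_1\le H_0\vee(h+X)\le H_0+X.
$$
Both $t^{-H_0}$ and $t^{-X}$ are increasing, and $\E_{p'}(t^{-X})=m$ by
Lemma~\ref{lem:reflect}. By the Harris inequality, $\rho:=b_1/b_0$ satisfies
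$m\le\rho\le1$. In particular, $q/\rho\le q'$.

The induction hypothesis gives $\E_p(t^{H_i})\le1/b_i$. Conditioning on the
state of $z$, we obtain
\begin{align*}
\E_p\bigl(t^{H_W(u)}\bigr)&\le\frac{1-q}{b_0}+\frac q{b_1}
=\frac{1+(q/\rho)(1-\rho)}{b_0}\le\frac{1+q'(1-\rho)}{b_0},\\
\E_{p'}\bigl(t^{-H_W(u)}\bigr)&=(1-q')b_0+q'b_1
=b_0\bigl[1-q'(1-\rho)\bigr].
\end{align*}
The product is at most $1-[q'(1-\rho)]^2\le1$.
\end{proof}

\section{Domination by independent covers}\label{sec:dom}

Let $(\omega_i)$ be a countable family of independent configurations with law
$\P_p$, and write $\Ga^i$ for covers formed in $\omega_i$. Covers without a
superscript are formed in a further configuration $\omega$ with law $\P_p$.

\begin{prop}\label{prop:dom}
Let $W$ be finite, and let $(u_i)$ be Lipschitz functions whose pointwise
supremum $u$ is finite. One can couple $\omega$ with $(\omega_i)$ so that
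$\Ga_Wu\le\sup_i\Ga^i_Wu_i$.
\end{prop}

\begin{proof}
We again use induction on $|W|$. If the graph of $u$ misses $W$, the left
side is $u$ and any coupling will do. Otherwise, choose $z=(x,u(x))\in W$ and
an index $j$ with $u_j(x)=u(x)$, and let $W':=W\setminus\{z\}$. Sample the
states $\omega_i(z)$, and set $\omega(z):=\omega_j(z)$. If this state is
closed, let $u_j':=u_j\vee c_z$; in all other cases let $u_i':=u_i$. By
Lemma~\ref{lem:basic}(c) and monotonicity,
$$
\Ga_Wu=\Ga_{W'}\Bigl(\sup_iu_i'\Bigr),\qquad
\Ga^i_Wu_i\ge\Ga^i_{W'}u_i'\quad\text{for all }i.
$$
Given the states at $z$, couple the remaining sites by the induction
hypothesis for $W'$ and $(u_i')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dom}]
Apply the proposition to $(\one_y:y\in\Z^{d-1})$ and finite sets
$W_n\uparrow U$. With $g_y=\Ga^y_U\one_y$, it gives couplings under which
$\Ga_{W_n}1\le G$. As $[0,\infty]^{\Z^{d-1}}$ is compact and metrizable, the
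laws of the pairs $(\Ga_{W_n}1,G)$ converge weakly along a subsequence. By
Lemma~\ref{lem:basic}(b), the limit is a coupling of $F$ and $G$. It is
concentrated on the closed set $\{(f,g):f\le g\}$.
\end{proof}

\section{Finiteness of raised regions}\label{sec:regions}

We first show that the set $J:=\{x:\ell_0(x)\ge2\}$ is small when $p$ is
large. Theorem~\ref{thm:regions} then follows by summing over chains of
independent random sets, a device familiar from continuum percolation
\cite{MR}.

\begin{lemma}\label{lem:small}
As $p\to1$,
$$
\sigma:=\sum_{a,b\in\Z^{d-1}}2^{\|a-b\|}\,\P_p(a,b\in J)\to0.
$$
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:regions}]
Choose $\pM<1$ such that $\sigma\le1/(4d)$ for $p>\pM$. By
Theorem~\ref{thm:dom}, we may suppose that $S\subseteq\bigcup_yJ_y$, where
the sets $J_y:=\{x:g_y(x)\ge2\}$ are independent and $J_y-y$ has the law of
$J$.

Let $x\in S_0$, and take a self-avoiding path from $0$ to $x$ in $S$. Put
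$a_1=0$. Given $a_i$, choose $y_i$ with $a_i\in J_{y_i}$, and let $b_i$ be
the last vertex of the path in $J_{y_i}$. Unless $b_i=x$, let $a_{i+1}$ be
the next vertex. This ends with $b_k=x$ for some $k$. The $y_i$ are distinct,
and $\|x\|\le k-1+\sum_i\|a_i-b_i\|$.

We now sum over all such sequences, using the independence of the $J_{y_i}$.
For fixed $a_i$, the sum of $2^{\|a_i-b_i\|}\P(a_i,b_i\in J_{y_i})$ over
$y_i$ and $b_i$ is $\sigma$. For fixed $b_i$, there are $2(d-1)$ choices for
$a_{i+1}$. Hence
$$
\sum_x2^{\|x\|}\,\P_p(x\in S_0)\le\sum_{k\ge1}[4(d-1)]^{k-1}\sigma^k\le1.
$$
If $|S_0|>n\ge1$, then a point $x\in S_0$ of greatest norm satisfies
$3\|x\|\ge2\|x\|+1>n^{1/(d-1)}$. The upper bound follows.

For the lower bound we use a closed column, as in \cite{GH}. Let
$r:=\lfloor n^{1/(d-1)}\rfloor$. With probability $q^{dr}$, the sites
$(0,1),\dots,(0,dr)$ are all closed. In that case $F(0)\ge dr+1$, and so
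$F\ge2$ on the cube $\{0,\dots,r\}^{d-1}$, which has more than $n$ points.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:small}]
Let $W\subset U$ be finite, let $f=\Ga_W\one_0$, and set
$$
M:=\sum_y5^{\|y\|}\,\E_p\bigl(6^{f(y)};\,f(y)>\one_0(y)\bigr),\qquad
B:=6\sum_x(5/6)^{\|x\|}.
$$
For large $n$, the graph of $y\mapsto\max\{0,n-\|y\|\}$ misses $W$. This
function therefore bounds $f$, and $M<\infty$. If $(x,f(x))\in W$, then
either $f(x)>\one_0(x)$, or $x=0$ and $f(0)=1$. Take $t=6$ in
\eqref{eq:peak}, multiply by $5^{\|y\|}\le5^{\|x\|}5^{\|x-y\|}$, and sum over
$y$, to find that
$$
M\le\frac qpB(M+6).
$$
Thus $M\le12Bq/p$ when $2Bq\le p$. Letting $W\uparrow U$, we deduce for such
$p$ that
\begin{equation}\label{eq:J}
\sum_a5^{\|a\|}\,\P_p(a\in J)\le12Bq/p.
\end{equation}
By symmetry, the pairs with $\|b\|\le\|a\|$ contribute at least half of
$\sigma$, so
$$
\sigma\le2\sum_a(2\|a\|+1)^{d-1}4^{\|a\|}\,\P_p(a\in J).
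$$
This is at most the left side of \eqref{eq:J} multiplied by a constant
depending only on $d$.
\end{proof}

\end{document}
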